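# Inference on the smoothness of volatility under arbitrary leverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the regularity of a latent volatility, and a change in it, can be inferred from $n$ high-frequency prices when the dependence between price and volatility is unrestricted. For every Hurst parameter $H\in(0,1)$ the minimax rate is $n^{-1/(4H+4)}$. This is polynomially slower than the rate $n^{-1/(4H+2)}$ known for independent or Brownian-correlated volatility. An adaptive estimator attains the rate over a nonparametric class. The lower bound already holds when the log-volatility is exactly a fractional Brownian motion in law, because feedback from past returns can make one Hurst parameter look like another. We deduce the detection boundary for a change in the Hurst parameter and the minimax rate for the volatility of volatility.

## 1 Introduction

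Many change-point problems in finance concern a process that is not observed. The log-price is modelled as
$$X_t=X_0+\int_0^t a_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad t\in[0,1],\tag{1.1}$$
the data are the returns $\Delta_i^nX=X_{i/n}-X_{(i-1)/n}$, and the object of interest is $\sigma$. In the general formulation, the only link required between $\sigma$ and $W$ is that $\sigma$ is adapted to a filtration in which $W$ is a Brownian motion. We call this *arbitrary leverage*.

Bibinger, Jirak and Vetter (2017) posed a local problem, the detection of volatility jumps, and a global one, the detection of a lasting change in regularity. Their solution of the local problem allows arbitrary leverage. Their global test requires the rough part of the volatility to be independent of $W$, and it has power only against regularities below $1/4$. Bibinger (2024) describes inference on the regularity in the general model as an unsolved problem.

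The question became central with the evidence of Gatheral, Jaisson and Rosenbaum (2018) that log-volatility resembles a fractional Brownian motion with small Hurst parameter $H$. Building on Gloter and Hoffmann (2007) and Rosenbaum (2008), Chong et al. (2024a) proved that the minimax rate for $H<3/4$ is $n^{-1/(4H+2)}$ when $\sigma$ is independent of $W$. Chong et al. (2024b) attained this rate for $H<1/2$ in Volterra models with leverage.

In those Volterra models, the noise driving the volatility is a Brownian motion in the same filtration as $W$, so past returns do not help to predict it. This is a substantive restriction. Feedback of past returns on volatility is the premise of ARCH modelling, and it is documented over many time scales (Chicheportiche and Bouchaud, 2014; see also Gatheral, Jusselin and Rosenbaum, 2020). We therefore ask:

**(i)** At what rate can $H$ be estimated under arbitrary leverage?

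**(ii)** How small a change in $H$ can be detected?

The answer to both questions is
$$r_n(H)=n^{-1/(4H+4)}.$$
For $H=0.1$ the exponent falls from $0.42$ to $0.23$. As $H\to0$ the rate approaches $n^{-1/4}$ instead of $n^{-1/2}$. The loss persists when the law of the volatility is known up to two parameters. Moreover, the data cannot reveal the feedback that causes it, since the returns have almost the same law as in a model without leverage.

The main work is the lower bound. We show that the returns can be generated, up to a total variation error of order $1/n$, from the log-variance plus a small multiscale Gaussian noise. The construction respects the order of time, even inside a sampling interval. Future volatility can then respond to this noise while the law of the volatility is preserved exactly.

Several ingredients have precedents. Correlation between signal and noise is a known source of non-identifiability and bias in linear time series (Morley, Nelson and Zivot, 2003; Arteche, 2012). Liu (2026) uses jumps that react to the price within sampling intervals to prove lower bounds for other functionals. Reductions from Gaussian experiments through signed kernels and their positive parts were developed by Lou, Bresler and Pananjady (2024, 2025). Our estimator uses second-order increments as in Istas and Lang (1997), and it removes bias by combining window sizes as in Chong et al. (2024b).

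Section 2 explains the mechanism in a small Gaussian model. Section 3 constructs the estimator, Section 4 establishes its optimality, and Section 5 treats changes in regularity. The proofs are in the appendices.

## 2 Feedback in a parametric Gaussian model

Let $Y_j=\tau\alpha_j+s\xi_j$, $j=1,2$, where $0<s\le\tau$ and the $\alpha_j,\xi_j$ are jointly Gaussian with mean zero and variance one. Think of $\tau\alpha_j$ as the fluctuation of the volatility on the $j$th of two consecutive blocks, and of $s\xi_j$ as the error of its estimate. Adaptedness requires $\xi_2$ to be independent of the other variables, and $\xi_1$ to be independent of $\alpha_1$. It allows $\alpha_2$ to depend on $\xi_1$.

Compare two models. In the first, $\alpha_1$ and $\alpha_2$ are independent and $\operatorname{Corr}(\xi_1,\alpha_2)=\rho$. In the second, the errors are independent of the volatility and $\operatorname{Corr}(\alpha_1,\alpha_2)=\rho s/\tau$. Both give the same law to $(Y_1,Y_2)$. Correlations of order $s/\tau$ are therefore confounded with feedback, however often the experiment is repeated.

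On blocks of length $h$ we have $\tau\asymp h^H$ and $s\asymp(nh)^{-1/2}$. With $1/h$ blocks, the sampling error of a correlation is of order $h^{1/2}$. This suggests the total error
$$h^{1/2}+h^{-H}(nh)^{-1/2},\tag{2.1}$$
which is smallest, and of order $r_n(H)$, at $h\asymp n^{-1/(2H+2)}$.

This argument is only a guide. The actual errors are not Gaussian, and two Hurst parameters differ at all scales, including those below $1/n$.

## 3 Nonparametric estimation of the regularity

### 3.1 Assumptions

A *model* is a filtered probability space carrying (1.1), with $a$ progressively measurable and $\sigma\ge0$ adapted and continuous. It has *no leverage* if $a=0$ and $\sigma$ is independent of $W$. Fix $\Theta=[H_-,H_+]\times[\eta_-,\eta_+]\subset(0,1)\times(0,\infty)$ with nonempty interior, and an integer $A\ge1/(4H_-)$. All $O_P$ bounds are uniform over the family of models under consideration.

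Let $g$ be either the logarithm or the identity, and put
$$v_t(h)=\frac1h\int_t^{t+h}\sigma_s^2\,ds,\qquad Q(h)=\int_0^{1-3h}\big\{g(v_{t+2h}(h))-2g(v_{t+h}(h))+g(v_t(h))\big\}^2dt .$$

**Assumption 3.1.** Each model in the family has an index $H\in[H_-,H_+]$ and random variables $C_1>0,C_2,\dots,C_A$ such that:

1. $\sup_t|a_t|$ and $\sup_t\sigma_t$ are $O_P(1)$, and so is $\sup_t1/\sigma_t$ if $g=\log$;
2. $1/C_1,C_1,\dots,C_A$ are $O_P(1)$ and, uniformly in $h\le1/4$,
$$Q(h)=\sum_{j=1}^AC_jh^{2jH}+O_P(h^{2H+1/2}).$$

The second condition concerns only the volatility path. It places no restriction on leverage.

Let $B^H$ be a standard fractional Brownian motion. We write $\mathcal L(H,\eta)$ for the class of all models with $|a|\le1$, $E|\log\sigma_0^2|\le\eta_+$ and
$$(\log\sigma_t^2-\log\sigma_0^2)_{t\in[0,1]}\overset{d}{=}(\eta B_t^H)_{t\in[0,1]} .$$
Let $\mathcal L$ be the union of these classes over $\Theta$.

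**Proposition 3.2.** *Assumption 3.1 holds in the following cases.*

*(a) The family is $\mathcal L$ and $g=\log$. Then $C_1=\lambda(H)\eta^2$ for a smooth positive function $\lambda$.*

*(b) Condition 1 holds with $g=\mathrm{id}$, and*
$$\sigma_t^2=\sigma_0^2+\int_0^t(t-s)^{H-1/2}(b_s\,ds+\nu_s\,dB_s).$$
*Here $B$ is a Brownian motion and $b,\nu$ are predictable in some filtration, which may differ from that of $W$. The variables $\sup|b|$, $\sup|\nu|$ and $(\int_0^1\nu_s^2ds)^{-1}$ are $O_P(1)$.*

Case (b) contains the rough Heston model.

### 3.2 Construction and rate of convergence

Define $\hat Q(h)$ like $Q(h)$, with $v_t(h)$ replaced by
$$\hat v_t(h)=\frac1h\sum_{t<i/n\le t+h}(\Delta_i^nX)^2 .$$
The integral is then a finite sum. With $h_0=n^{-1/4}$, let $\tilde H$ be the projection of $\frac12\log_2\{\hat Q(2h_0)/\hat Q(h_0)\}$ onto $[H_-,H_+]$. Let $\hat h$ be the largest number $2^{-j}$ not exceeding $n^{-1/(2\tilde H+2)}$.

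For a polynomial $p(z)=\sum_rp_rz^r$, write $\hat Q[p]=\sum_rp_r\hat Q(2^r\hat h)$. Set
$$q_u(z)=\prod_{j=2}^A(z-4^{ju}),\qquad p_u(z)=(z-4^u)\,q_u(z).$$
Our estimator $\hat H$ is the solution $u\in(0,1)$ of $\hat Q[p_u]=0$ closest to $\tilde H$. We also put
$$\hat C_1=\hat h^{-2\hat H}\,\hat Q[q_{\hat H}]\big/q_{\hat H}(4^{\hat H}).$$
Where these definitions fail, the estimators take arbitrary fixed values.

**Theorem 3.3.** *Under Assumption 3.1,*
$$\hat H-H=O_P(r_n(H)),\qquad \hat C_1-C_1=O_P(r_n(H)\log n).$$
*If $H$ is known and used in place of $\hat H$, then $\hat C_1-C_1=O_P(r_n(H))$.*

## 4 Asymptotic minimax-optimality results

### 4.1 The lower bound

Write $\|\cdot\|$ for the total variation norm. Let $P^n_{H,\eta}$ be the law of the returns in the model without leverage in which $\log\sigma_t^2=\eta B^H_{1+t}$. This model belongs to $\mathcal L(H,\eta)$.

**Theorem 4.1.** *Let $(H_0,\eta_0)$ be an interior point of $\Theta$, let $\varepsilon>0$, and put $h_*=n^{-1/(2H_0+2)}$. There is $c>0$ such that the following holds for all large $n$. Whenever*
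$$|H_1-H_0|\le c\,r_n(H_0),\qquad\Big|\log\frac{\eta_1h_*^{H_1}}{\eta_0h_*^{H_0}}\Big|\le c\,r_n(H_0),\tag{4.1}$$
*there is a model in $\mathcal L(H_1,\eta_1)$ whose returns have a law $P^n$ with $\|P^n-P^n_{H_0,\eta_0}\|\le\varepsilon$.*

**Corollary 4.2.**

*(a) The minimax rate for $H$ over $\mathcal L$ is $r_n(H)$. It is attained by $\hat H$, and for every $\varepsilon>0$ there is $c>0$ with*
$$\liminf_{n\to\infty}\ \inf_{T_n}\ \sup_{\mathcal L}P\big(|T_n-H|\ge c\,r_n(H)\big)\ge\tfrac12-\varepsilon ,$$
*where the infimum is over all estimators.*

*(b) The minimax rate for $\eta$ is $r_n(H)\log n$ if $H$ is unknown, and $r_n(H)$ if $H$ is known.*

*(c) Let $(H_0,\eta_0)$ be interior and $\varepsilon>0$. There is $c>0$ such that, for large $n$, every confidence interval for $H$ with coverage $1-\alpha$ over $\mathcal L$ has length at least $c\,r_n(H_0)$ with $P^n_{H_0,\eta_0}$-probability at least $1-2\alpha-\varepsilon$.*

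The lower bounds hold on every neighbourhood of an interior point of $\Theta$. By (c), intervals that are valid under arbitrary leverage must be long even when the true model has no leverage.

**Remark 4.3.** For $H=1/2$, the volatility of a Brownian log-variance can be estimated only at rate $n^{-1/6}$. The familiar rate is $n^{-1/4}$ (Hoffmann, 2002; Vetter, 2015). There is no contradiction, because a process with the law of a Brownian motion need not be a Brownian motion in the filtration that contains the prices.

### 4.2 Covariances that feedback can imitate

Theorem 4.1 rests on a general statement. Let $\Gamma_{H,\eta}$ be the covariance function of $(\eta B^H_{1+t})_{t\in[0,2]}$.

**Theorem 4.4.** *For $\epsilon\in(0,1/2]$ there are $c_1,C>0$ such that the following holds for all large $n$ and all $(H,\eta)\in\Theta$. Let $h=k/n$, where $k\in[n^\epsilon,n]$ is a power of two. Let $d:[0,\infty)\to\mathbb R$ vanish at $0$ and on $[h,\infty)$, be $C^3$ on $(0,\infty)$, and satisfy*
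$$|u^jd^{(j)}(u)|\le c_1\,h^H(nh)^{-1/2}\,(u/h)^{H+\epsilon},\qquad u>0,\quad j=0,\dots,3.\tag{4.2}$$
*Suppose that $\tilde f$ is a continuous centred Gaussian process with covariance $\Gamma_{H,\eta}(s,t)+d(|t-s|)$.*

*Then the law of the returns in the model without leverage with $\log\sigma^2=\tilde f$ is within $C/n$, in total variation, of their law in some model of $\mathcal L(H,\eta)$.*

**Remark 4.5.** The feedback can be weak. By (C.3) below, it accounts for at most a fraction $Cc_1^2$ of the variance of any linear combination of values of $\log\sigma^2$. The least favourable models depend on $n$ and on the sampling grid, as minimax bounds permit. We do not claim that the slower rate occurs in any particular fixed model.

## 5 A change-point test for the global change problem

Bibinger, Jirak and Vetter (2017) measure regularity by the mean square of volatility increments over one sampling interval. Under arbitrary leverage, even the polynomial order of this quantity can be hidden.

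**Proposition 5.1.** *Let $(H,\eta)\in\Theta$ and $H(H+1)/(2H+1)<\alpha'<H$. There are $c,C>0$ such that for all large $n$ there is a model without leverage with*
$$E(\log\sigma^2_{t+1/n}-\log\sigma^2_t)^2\ge c\,n^{-2\alpha'}\quad\text{for all }t,$$
*whose returns are within $C/n$ in total variation of those of a model in $\mathcal L(H,\eta)$. In the latter model the same expectation equals $\eta^2n^{-2H}$.*

We therefore formulate the global problem through the Hurst parameter, which governs all small scales. Fix $\theta_0\in(0,1/2)$. Consider models which, for an unknown $\theta\in[\theta_0,1-\theta_0]$, satisfy the conditions of $\mathcal L(H,\eta)$ on $[0,\theta)$ and those of $\mathcal L(H',\eta')$ on $[\theta,1]$. Both parameter pairs lie in $\Theta$. We test
$$\mathcal H_0:\ H=H'\qquad\text{against}\qquad\mathcal H_1(b):\ |H-H'|\ge b\,r_n(H\vee H').$$
The volatility may jump at $\theta$, and $\eta$ may change, also under $\mathcal H_0$. Let $\operatorname{err}_n(\Psi,b)$ be the sum of the largest type I and type II error probabilities of a test $\Psi$.

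Compute $\hat H^{(1)}$ and $\hat H^{(2)}$ as in Section 3, from the windows $[0,\theta_0]$ and $[1-\theta_0,1]$. The test $\Psi_M$ rejects if
$$|\hat H^{(1)}-\hat H^{(2)}|>M\,r_n(\hat H^{(1)}\vee\hat H^{(2)}).$$

**Theorem 5.2.** *For every $\varepsilon>0$ there are $M,b>0$ such that*
$$\limsup_{n\to\infty}\operatorname{err}_n(\Psi_M,2M)\le\varepsilon,\qquad\liminf_{n\to\infty}\inf_\Psi\operatorname{err}_n(\Psi,b)\ge1-\varepsilon .$$

Thus $r_n$ is the detection boundary, and a fixed change is detectable anywhere in $(0,1)$. The upper bound uses only Assumption 3.1 on the two windows.

## Appendix A. Proofs of Section 3

**Proof of Proposition 3.2.** Let $D_t$ be the second difference in the definition of $Q(h)$, and let $\psi=1_{[0,1)}-2\cdot1_{[1,2)}+1_{[2,3)}$.

*(a)* Condition 1 follows from the moments of $\sup|B^H|$. Put
$$G(x)=\log\int_2^3e^{x(s)}ds-2\log\int_1^2e^{x(s)}ds+\log\int_0^1e^{x(s)}ds .$$
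Self-similarity gives $EQ(h)=(1-3h)\Phi(\eta h^H)$, where $\Phi(u)=E\,G(uB^H)^2$ is even and vanishes at zero.

The $j$th derivative of $u\mapsto G(uB^H)$ is a linear combination of cumulants of $B^H$ under probability measures on $[0,3]$. It is therefore bounded by a constant times $\sup_{[0,3]}|B^H|^j$. Taylor's formula gives
$$\Phi(u)=\sum_{j=1}^A\lambda_j(H)u^{2j}+O(u^{2A+2}),$$
with bounded coefficients and $\lambda(H):=\lambda_1(H)=\operatorname{Var}\int\psi B^H>0$. Since $2AH\ge1/2$, it remains to prove $\operatorname{Var}Q(h)\le Ch^{4H+1}$.

Let $f=\log\sigma^2$, and let $o_t$ be its oscillation on $[t,t+3h]$. Then $|D_t|\le Co_t$, $Eo_t^2\le Ch^{2H}$ and $Eo_t^4\le Ch^{4H}$. The derivative of $D_t$ with respect to $f$ is the signed measure $m_t=w_{t+2h}-2w_{t+h}+w_t$, where $w_t$ is the probability measure on $[t,t+h]$ with density proportional to $e^f$.

Write $m_t=m_t^0+m_t^1$, where $m_t^0$ uses uniform densities. Both parts annihilate constants, $m^0_t$ also annihilates linear functions, and $\|m_t^1\|\le Co_t$. For the covariance form
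$$\langle m,m'\rangle=-\frac{\eta^2}2\iint|u-u'|^{2H}\,m(du)\,m'(du'),$$
Taylor expansion of the kernel gives
$$|\langle m_t^0,m_s^0\rangle|\le Ch^{2H}\Big(1+\frac{|t-s|}h\Big)^{-2},\qquad|\langle m_t^1,m_s^1\rangle|\le Ch^{2H}o_to_s\Big(1+\frac{|t-s|}h\Big)^{2H-2}.$$
The two decay factors have integrals over $s\in[0,1]$ at most $Ch$ and $Ch^{1-2H}$, respectively. The derivative of $Q(h)$ is $2\int D_tm_t\,dt$. The Gaussian Poincaré inequality now yields
$$\operatorname{Var}Q(h)\le Ch^{2H+1}\sup_tEo_t^2+Ch\sup_tEo_t^4\le Ch^{4H+1}.$$

*(b)* By truncation we may assume that $b$ and $\nu$ are bounded. The stochastic Fubini theorem gives
$$D_t=h^{H-1/2}\int_0^1\phi\Big(\frac{t-s}h\Big)(b_s\,ds+\nu_s\,dB_s),\qquad\phi(x)=\int_0^3\psi(u)(x+u)_+^{H-1/2}du ,$$
and $|\phi(x)|\le C(1+|x|)^{-3/2}$. The drift changes $Q(h)^{1/2}$ by at most $Ch^{H+1/2}$, so we may omit it. By Itô's formula,
$$Q(h)=\int_0^1K(s,s)\nu_s^2\,ds+2\int_0^1\!\!\int_0^sK(s,s')\nu_{s'}\,dB_{s'}\,\nu_s\,dB_s,$$
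where
$$K(s,s')=h^{2H-1}\int_0^{1-3h}\phi\Big(\frac{t-s}h\Big)\phi\Big(\frac{t-s'}h\Big)dt .$$
The bound on $\phi$ gives $|K(s,s')|\le Ch^{2H}(1+|s-s'|/h)^{-3/2}$ and $\int_0^1\big|K(s,s)-h^{2H}\|\phi\|_2^2\big|\,ds\le Ch^{2H+1}$. The double integral therefore has second moment at most $Ch^{4H+1}$. Condition 2 follows with $C_1=\|\phi\|_2^2\int_0^1\nu_s^2ds$ and $C_j=0$ for $j\ge2$. ∎

**Proof of Theorem 3.3.** By truncation we may assume that the processes in condition 1 are bounded. Itô's formula and the Burkholder inequality show that $(\Delta_i^nX)^2-\int_{(i-1)/n}^{i/n}\sigma_s^2ds$ is the sum of two terms. One is a martingale difference of $L^8$-norm at most $C/n$, and the other has $L^8$-norm at most $Cn^{-3/2}$. The end points of a window contribute $O(1/n)$. Hence, for $h\ge n^{-1/2}$,
$$\|\hat v_t(h)-v_t(h)\|_{L^8}\le C(nh)^{-1/2}.$$
A union bound over the $O(n)$ distinct windows gives $\sup_t|\hat v_t(h)-v_t(h)|=o_P(1)$. We may thus treat $g$ as Lipschitz, and the triangle inequality in $L^2(dt)$ gives
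$$\hat Q(h)^{1/2}-Q(h)^{1/2}=O_P((nh)^{-1/2}).$$
If also $(nh)^{-1/2}\le h^H$, it follows that
$$\hat Q(h)=\sum_{j=1}^AC_jh^{2jH}+h^{2H}\,O_P\big(h^{1/2}+h^{-H}(nh)^{-1/2}\big).\tag{A.1}$$

At $h_0$ and $2h_0$ this gives $\tilde H-H=O_P(n^{-H/2}+n^{-1/8})=o_P(1/\log n)$. With probability tending to one, $\hat h$ is therefore one of at most four dyadic numbers within a factor four of $n^{-1/(2H+2)}$. So (A.1) holds at $\hat h,2\hat h,\dots,2^A\hat h$ with relative remainder $O_P(r_n(H))$. For polynomials $p$ of degree at most $A$ with bounded coefficients, we obtain uniformly
$$\hat Q[p]=\sum_{j=1}^AC_j\hat h^{2jH}p(4^{jH})+O_P(\hat h^{2H}r_n(H)).\tag{A.2}$$

Let $F(u)=\hat Q[p_u]/(C_1\hat h^{2H})$. Since $p_H(4^{jH})=0$ for $1\le j\le A$, we have $F(H)=O_P(r_n(H))$. Also $F'(u)=\partial_up_u(4^H)+o_P(1)$ uniformly in $u$.

At $u=H$, the derivative $\partial_up_u(4^H)$ equals $-4^H\log(4)\,q_H(4^H)$, which is bounded away from zero. Thus, with probability tending to one, $F$ has exactly one zero in a fixed neighbourhood of $H$, at distance $O_P(r_n(H))$ from $H$. This zero is the one closest to $\tilde H$.

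Finally, (A.2) with $p=q_H$ proves the assertion on $\hat C_1$ for known $H$. Replacing $H$ by $\hat H$ changes the polynomial coefficients by $O_P(r_n(H))$, and $\hat h^{-2H}$ by a factor $1+O_P(r_n(H)\log n)$. ∎

## Appendix B. Generating the returns from a Gaussian experiment

Fix $\epsilon\in(0,1/2]$, $k=2^{l_0}\in[n^\epsilon,n]$, $h=k/n$ and $T=h\lceil1/h\rceil\le2$. In this appendix, constants $C$ depend only on $\epsilon$, and $n$ is large.

For $l\ge0$, let $\mathcal D_l$ be the partition of $(0,T]$ into left-open intervals of length $h_l=2^{-l}h$. The sampling intervals form $\mathcal D_{l_0}$. Write $t_I$ for the right end point of $I$. Take independent variables
$$\gamma_I\sim N(0,\kappa_I),\qquad\kappa_I=c_0\,k^{-1}2^{-\epsilon l}\quad(I\in\mathcal D_l),$$
where $c_0>0$ will be chosen small, depending only on $\epsilon$. Put
$$L=\lceil6\epsilon^{-1}\log_2n\rceil,\qquad\mathcal D=\bigcup_{l\le L}\mathcal D_l,\qquad\gamma=\sum_{I\in\mathcal D}\gamma_I1_I,\qquad\beta=6/\epsilon+2 .$$
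Then $|\mathcal D|\,n^{-\beta}\le1/n$.

**Proposition B.1.** *There is a Markov kernel $R$ from bounded functions on $(0,T]$ to $\mathbb R^{nT}$ with the following properties.*

*(a) $\|R(y)-R(y')\|\le Cn\|y-y'\|_\infty+C/n$.*

*(b) Let $f=f^\circ+\sum_{I\in\mathcal D}c_I\gamma_I/\kappa_I$, where $f^\circ$ is a continuous process independent of $(\gamma_I)_{I\in\mathcal D}$, and each $c_I$ is a continuous function vanishing on $[0,t_I]$. There is a model on $[0,T]$ with $a=0$ and $\log\sigma^2\overset d=f$ whose returns have a law within $C/n$ of $E\,R(f+\gamma)$. If all $c_I$ vanish, this model has no leverage.*

### B.1 Construction of the kernel

The *pieces* of $I\in\mathcal D$ are the sampling intervals contained in $I$ if $|I|\ge1/n$. Otherwise $I$ is its own single piece. There are at most $k$ pieces. Let $X_I$ be the vector of increments of $X$ over the pieces.

If $I',I''$ are the left and right halves of $I$, then $X_I$ is obtained from $X_{I'}$ and $X_{I''}$ by concatenation or by addition. We denote the corresponding operation on measures, product or convolution, by $\diamond$.

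For a bounded complex function $y$ with $|\operatorname{Im}y|\le1/10$, let $P_I(y)$ be the complex measure with density
$$\prod_S(2\pi V_S)^{-1/2}e^{-x_S^2/(2V_S)},\qquad V_S=\int_Se^{y(t)}dt,$$
where $S$ runs over the pieces. It has total mass one and depends holomorphically on $y$. Fourier transformation shows that $P_I(y)=P_{I'}(y)\diamond P_{I''}(y)$.

Now let $y$ and $\xi$ be real with $|\xi|\le1/10$. Let $w_S$ be the probability measure on $S$ with density proportional to $e^y$. Put $u_S=\log\int e^{i\xi}dw_S$ and $z_S=x_S(\int_Se^y)^{-1/2}$. Under $P_I(y)$ the $z_S$ are independent and standard normal, and
$$\frac{dP_I(y+i\xi)}{dP_I(y)}=\exp\Big(-\frac12\sum_S\big\{u_S+z_S^2(e^{-u_S}-1)\big\}\Big).\tag{B.1}$$
Since $|u_S|\le2\int|\xi|\,dw_S$, and the first-order terms in $u_S$ cancel in the next product,
$$\int\Big|\frac{dP_I(y+i\xi)}{dP_I(y)}\Big|^2dP_I(y)=\prod_S\frac{|e^{-u_S}|}{(2\operatorname{Re}e^{-u_S}-1)^{1/2}}\le\exp\Big(C\sum_S\int\xi^2dw_S\Big).\tag{B.2}$$
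This bound does not depend on the size or regularity of $y$.

Let $(\gamma'_J)$ be an independent copy of $(\gamma_J)$. With $J$ ranging over $\mathcal D$, put
$$\xi_I=\sum_{J\subseteq I}\gamma'_J1_J,\qquad\mathcal E_I=\big\{|\gamma_J'|\le\sqrt{\kappa_J}\log n\ \text{ for all }J\subseteq I\big\}.$$
Then $\operatorname{Var}\xi_I(t)\le Cc_0/k$ and $P(\mathcal E_I^c)\le2|\mathcal D|e^{-(\log n)^2/2}$. On $\mathcal E_I$ we have $|\xi_I|\le b:=C(c_0/k)^{1/2}\log n$. Define
$$R_I(y)=E\big[P_I(y+i\xi_I)\mid\mathcal E_I\big].$$
The imaginary Gaussian shift is the classical way to invert the heat semigroup. For real $y$, symmetry shows that $R_I(y)$ is a real signed measure of mass one.

By Jensen's inequality, for small $c_0$,
$$E\exp\Big(C\sum_S\int\xi_I^2dw_S\Big)\le\sup_tE\exp\big(Ck\,\xi_I(t)^2\big)\le2 .$$
Together with (B.2), this gives, for real $y$ and $\xi$ with $|\xi|\le k^{-1/2}$,
$$\Big\|\frac{dR_I(y+i\xi)}{dP_I(y)}\Big\|_{L^2(P_I(y))}\le C.\tag{B.3}$$

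**Lemma B.2.** *For small $c_0$, all $I\in\mathcal D$ and all bounded real $y,y'$:*

*(i) $\|R_I(y)-R_I(y')\|\le C\sqrt k\,\|y-y'\|_\infty$;*

*(ii) $\|E\,R_I(y+\gamma_I)-R_{I'}(y)\diamond R_{I''}(y)\|\le n^{-\beta}$, where the second measure is replaced by $P_I(y)$ if $I\in\mathcal D_L$;*

*(iii) the negative part of $R_I(y)$ has mass at most $n^{-\beta}$.*

**Proof.** *(i)* By (B.3), the map $\zeta\mapsto R_I(y+\zeta(y'-y))$ is holomorphic and bounded in norm by $C$ on the disc of radius $k^{-1/2}/\|y-y'\|_\infty$. If this radius exceeds one, apply the Schwarz lemma. Otherwise the claim is immediate from (B.3).

*(ii)* Let
$$G(\zeta)=E\big[P_I(y+\zeta+i(\xi_I-\gamma_I'))\mid\mathcal E_I\big].$$
By independence of the variables in the two halves, $G(0)$ is the second measure in (ii). Also $E\,R_I(y+\gamma_I)=E[G(\gamma_I+i\gamma_I')\mid\mathcal E_I]$.

On the strip $|\operatorname{Im}\zeta|\le\sqrt{\kappa_I}\log n$, the function $G$ is holomorphic, and (B.2) gives $\|G\|\le\exp(Cc_0\log^2n)$. On the disc $|\zeta|\le\sqrt{\kappa_I}\log n$, the conditional law of $\gamma_I+i\gamma_I'$ is invariant under rotations, so the mean value property applies. The complement of the disc has conditional probability at most $\exp(-\frac12\log^2n)$. The error in (ii) is thus at most $2\exp((Cc_0-\frac12)\log^2n)\le n^{-\beta}$.

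*(iii)* Put $\omega_S=(z_S^2-1)/2$ and $\ell=(2\beta+2)\log n$. Call $z$ *good* if
$$\Big|\sum_{S\subseteq J}\omega_S\Big|\le\sqrt{k_J\ell}+\ell$$
for every $J\in\mathcal D$ that is a union of pieces of $I$, where $k_J$ is the number of these pieces. There are at most $2k$ such $J$.

Lemma 1 of Laurent and Massart (2000) gives $P(|\chi^2_m-m|\ge2\sqrt{m\ell}+2\ell)\le2e^{-\ell}$. The set of $z$ that are not good therefore has $P_I(y)$-measure at most $4n^{-2\beta-1}$. By (B.3) and Cauchy–Schwarz, its $|R_I(y)|$-measure is at most $n^{-\beta}$. It suffices to show that $dR_I(y)/dP_I(y)>0$ at every good $z$.

Fix a good $z$, so that $\sum_S(1+z_S^2)\le3k$. On $\mathcal E_I$, Taylor expansion shows that the exponent in (B.1), with $\xi=\xi_I$, equals $i\Lambda_1+\Lambda_2+O(kb^3)$, where
$$\Lambda_1=\sum_S\omega_S\int\xi_I\,dw_S,\qquad\Lambda_2=\sum_S\Big\{\frac{z_S^2}4\Big(\int\xi_I\,dw_S\Big)^2-\frac{\omega_S}2\operatorname{Var}_{w_S}(\xi_I)\Big\}.$$
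In terms of the standard Gaussian vector $N=(\gamma_J'/\sqrt{\kappa_J})_{J\subseteq I}$, write $\Lambda_1=\langle m,N\rangle$ and $\Lambda_2=\frac12\langle N,MN\rangle$ with $M$ real and symmetric.

The form $\Lambda_2$ is dominated in absolute value by $\sum_S(1+z_S^2)\int\xi_I^2dw_S$, a nonnegative quadratic form with expectation at most $Cc_0$. Evaluating both forms on an eigenbasis of $M$ shows that $M$ has trace norm at most $Cc_0\le1/4$.

Next,
$$|m|^2=\sum_{J\subseteq I}\kappa_J\Big(\sum_S\omega_Sw_S(J)\Big)^2 .$$
A level $l\le l_0$ has at most $2^l$ intervals, each containing $k2^{-l}$ pieces. It contributes at most $2c_02^{-\epsilon l}(\ell+2^{l-l_0}\ell^2)$. At a level $l>l_0$, each $J$ lies in one piece, $\sum_Jw_S(J)^2\le1$ and $|\omega_S|\le2\ell$. Such a level contributes at most $4c_02^{-\epsilon l}\ell^2$. For small $c_0$, therefore,
$$|m|^2\le Cc_0(\ell+k^{-\epsilon}\ell^2)\le\frac\epsilon4\log n .$$
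Gaussian integration now gives $Ee^{2\Lambda_2}\le C$ and
$$Ee^{i\Lambda_1+\Lambda_2}=\det(1-M)^{-1/2}\exp\Big(-\frac12\langle m,(1-M)^{-1}m\rangle\Big)\ge\frac12n^{-\epsilon/4}.$$
The real number $P(\mathcal E_I)\,dR_I(y)/dP_I(y)$ differs from this expectation by at most
$$Ckb^3+CP(\mathcal E_I^c)^{1/2}\le Cn^{-\epsilon/2}\log^3n .$$
It is therefore positive for large $n$. ∎

Let $R_I^+(y)$ be the normalized positive part of $R_I(y)$. By (iii), $\|R_I^+(y)-R_I(y)\|\le2n^{-\beta}$. Then (ii) gives
$$\|E\,R_I^+(y+\gamma_I)-R^+_{I'}(y)\diamond R^+_{I''}(y)\|\le8n^{-\beta},\tag{B.4}$$
with the same convention for $I\in\mathcal D_L$. Define $R(y)=\bigotimes_{I\in\mathcal D_0}R_I^+(y)$. Part (a) of Proposition B.1 follows from (i), since $|\mathcal D_0|\le2n/k$.

### B.2 Construction of the model

We prove part (b). Take $f^\circ$, a Brownian motion $W$ and uniform variables $(U_I)_{I\in\mathcal D}$, all independent. Let $\mathcal F_t$ be generated by the whole path $f^\circ$, by $(W_s)_{s\le t}$, and by the $U_I$ with $t_I\le t$. Then $W$ is an $(\mathcal F_t)$-Brownian motion.

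We construct a new version of the variables $\gamma_I$, with $\gamma_I$ being $\mathcal F_{t_I}$-measurable. Order $\mathcal D$ by right end points, putting shorter intervals first in case of ties. Let $\mathcal G_I^-$ be generated by $f^\circ$ and the $\gamma_J$ that precede $I$, and let $\mathcal G_I=\mathcal G_I^-\vee\sigma(\gamma_I)$.

Suppose the predecessors of $\gamma_I$ have been defined. Since $c_J$ vanishes on $[0,t_J]$, they determine $f$ on $[0,t_I]$. So $X=\int e^{f/2}dW$ is defined up to time $t_I$. The function
$$y_I=f+\sum_{J\subsetneq I}\gamma_J1_J\quad\text{on }I$$
is $\mathcal G_I^-$-measurable.

Let $\mu_I$ be the conditional law of $X_I$ given $\mathcal G_I^-$. Let
$$\Pi_I(du,dx)=N(0,\kappa_I)(du)\,R_I^+(y_I+u)(dx),$$
and let $\mu_I^*$ be its second marginal. Gluing $\Pi_I$ to the standard maximal coupling of $\mu_I^*$ and $\mu_I$ gives a $\mathcal G_I^-$-measurable law $\Pi_I'$. Its marginals are $N(0,\kappa_I)$ and $\mu_I$, and
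$$\|\Pi_I'-\Pi_I\|\le\|\mu_I-\mu_I^*\|.$$
Use $U_I$ to draw $\gamma_I$ from the conditional law of the first coordinate under $\Pi_I'$, given that the second equals $X_I$.

Conditionally on $\mathcal G_I^-$, the pair $(\gamma_I,X_I)$ now has law $\Pi_I'$. In particular, $\gamma_I$ is exactly $N(0,\kappa_I)$ and independent of $\mathcal G_I^-$. Thus $f$ is adapted and has exactly the prescribed law. If all $c_I$ vanish, $f=f^\circ$ is independent of $W$.

It remains to control the returns. Since $\Pi_I$ and $\Pi_I'$ have the same first marginal,
$$e_I:=E\big\|\operatorname{Law}(X_I\mid\mathcal G_I)-R_I^+(y_I+\gamma_I)\big\|\le E\|\mu_I-\mu_I^*\|.$$
If $I\in\mathcal D_L$, then $\mathcal G_I^-$ is known at the left end point of $I$. Hence $\mu_I=P_I(y_I)$, and (B.4) gives $e_I\le8n^{-\beta}$.

Otherwise $\mathcal G_I^-=\mathcal G_{I''}$, and $\mathcal G_{I'}$ is generated by $f^\circ$ and all $\gamma_J$ with $t_J\le t_{I'}$. By construction, the variables $(\gamma_J,X_J)_{J\subseteq I''}$ are functions of these generators, of the increments of $W$ on $I''$, and of $(U_J)_{J\subseteq I''}$. The last two families are independent of $\mathcal F_{t_{I'}}$. Given $\mathcal G_{I'}$, the variables $(\gamma_J,X_J)_{J\subseteq I''}$ are therefore independent of $X_{I'}$, and
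$$\mu_I=\operatorname{Law}(X_{I'}\mid\mathcal G_{I'})\diamond\operatorname{Law}(X_{I''}\mid\mathcal G_{I''}).$$
We have $y_I=y_{I'}+\gamma_{I'}$ on $I'$, and likewise on $I''$. So (B.4) gives
$$e_I\le e_{I'}+e_{I''}+8n^{-\beta}.$$

The same conditional independence holds between consecutive intervals of $\mathcal D_0$. Given $f^\circ$ and all the $\gamma_I$, the law of the returns is thus $\bigotimes_{I\in\mathcal D_0}\operatorname{Law}(X_I\mid\mathcal G_I)$. Its expected distance from $R(f+\gamma)$ is at most $8|\mathcal D|n^{-\beta}\le8/n$. ∎

## Appendix C. Proof of Theorem 4.4

Constants may now also depend on $\Theta$. Let $f_t=\eta B^H_{1+t}$. For a finite real combination $\alpha$ of point masses in $[0,2]$, write $\alpha(\varphi)=\int\varphi\,d\alpha$. The spectral representation reads
$$\operatorname{Var}\alpha(f)=\int\Big|\int(e^{i\lambda(1+t)}-1)\,\alpha(dt)\Big|^2S(\lambda)\,d\lambda,\qquad S(\lambda)=\eta^2s_H|\lambda|^{-2H-1},$$
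where $s_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$.

Let $\varphi\in C^2(\mathbb R)$ have compact support and $\varphi(-1)=0$. Apply Fourier inversion to $\varphi(t)-\varphi(-1)$, then the Cauchy–Schwarz and Hölder inequalities. This gives
$$|\alpha(\varphi)|^2\le C\operatorname{Var}\alpha(f)\int|\hat\varphi(\lambda)|^2|\lambda|^{2H+1}d\lambda\le C\,\|\varphi\|_2^{3/2-H}\|\varphi''\|_2^{1/2+H}\operatorname{Var}\alpha(f).\tag{C.1}$$

**Step 1: decomposition of $d$.** Take a smooth $\vartheta$ supported in $[1/2,2]$ with $\sum_{m\in\mathbb Z}\vartheta(2^mx)=1$ for $x>0$. For $m\ge0$, put $d_m(u)=d(u)\vartheta(u/h_m)$ when $u>0$, and $d_m(u)=0$ otherwise. With $\rho=c_1h^Hk^{-1/2}$, condition (4.2) gives
$$|d_m^{(j)}|\le C\rho\,2^{-m(H+\epsilon)}h_m^{-j},\qquad j\le3 .$$

Let $\bar d_{m,I}(t)=|I|^{-1}\int_Id_m(t-s)\,ds$. For $I\in\mathcal D_l$, with parent interval $I^\uparrow$, define
$$c_{m,I}=\begin{cases}\bar d_{m,I},&l=m+2,\\ \bar d_{m,I}-\bar d_{m,I^\uparrow},&l>m+2,\end{cases}\qquad c_I=\sum_{m=0}^{l-2}c_{m,I}.$$
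The function $c_{m,I}$ is supported in $[t_I+h_m/4,\;t_I+3h_m]$, and
$$|c_{m,I}^{(j)}|\le C\rho\,2^{-m(H+\epsilon)}2^{m-l}h_m^{-j},\qquad j\le2 .$$
In particular, $c_I$ vanishes on $[0,t_I]$. Telescoping over all levels, with absolute convergence, gives
$$\sum_{I\ni s}c_I(t)=d(t-s)\,1_{\{t>s\}},\qquad s\in(0,T].\tag{C.2}$$

**Step 2: the feedback is compatible with the law of $f$.** Fix $m$ and $l\ge m+2$. Each point lies in at most $C2^{l-m}$ of the supports of the $c_{m,I}$, $I\in\mathcal D_l$. For a unit vector $(x_I)$, the function $\varphi=\sum_{I\in\mathcal D_l}x_Ic_{m,I}$ therefore satisfies
$$\|\varphi^{(j)}\|_2^2\le C\rho^2\,2^{-2m(H+\epsilon)}2^{m-l}h_m^{1-2j},\qquad j=0,2 .$$
Insert this in (C.1) and maximize over $(x_I)$. Using the values of $\rho$ and $\kappa_I$, we get
$$\sum_{I\in\mathcal D_l}\frac{\alpha(c_{m,I})^2}{\kappa_I}\le Cc_1^2\,2^{-\epsilon m}\,2^{-(1-\epsilon)(l-m)}\operatorname{Var}\alpha(f).$$
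The square roots of these bounds are summable over $m$ and $l$. By Minkowski's inequality, for small $c_1$,
$$\sum_{l\ge0}\sum_{I\in\mathcal D_l}\frac{\alpha(c_I)^2}{\kappa_I}\le Cc_1^2\operatorname{Var}\alpha(f)\le\operatorname{Var}\alpha(f).\tag{C.3}$$

By (C.3) and the Schur complement criterion, we can realize $f$ and all the $\gamma_I$ as a jointly Gaussian family with their given laws and
$$\operatorname{Cov}(\gamma_I,f_t)=c_I(t).$$
The process $f^\circ=f-\sum_{I\in\mathcal D}c_I\gamma_I/\kappa_I$ is continuous and independent of $(\gamma_I)_{I\in\mathcal D}$. So $f$ has the form required in Proposition B.1(b).

**Step 3: comparison of the experiments.** Let $\gamma^\infty=\sum_{l\ge0}\sum_{I\in\mathcal D_l}\gamma_I1_I$. The bound on Gaussian maxima gives
$$E\|\gamma^\infty-\gamma\|_\infty\le C\sum_{l>L}2^{-\epsilon l/2}(l+\log n)^{1/2}\le Cn^{-2}.\tag{C.4}$$
Take $\tilde f$ independent of all the $\gamma_I$. By (C.2) and $d(0)=0$, both $f+\gamma^\infty$ and $\tilde f+\gamma^\infty$ have covariance
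$$\Gamma_{H,\eta}(s,t)+d(|t-s|)+\operatorname{Cov}(\gamma_s^\infty,\gamma_t^\infty).$$
They are centred Gaussian processes with bounded left-continuous paths, so $E\,R(f+\gamma^\infty)=E\,R(\tilde f+\gamma^\infty)$. Proposition B.1(a) and (C.4) yield
$$\|E\,R(f+\gamma)-E\,R(\tilde f+\gamma)\|\le C/n .$$
Apply Proposition B.1(b) to $f$, and to $\tilde f$ with all $c_I=0$. Restricted to $[0,1]$, the first model lies in $\mathcal L(H,\eta)$, and the second has no leverage. ∎

## Appendix D. Remaining proofs of Sections 4 and 5

**Proof of Theorem 4.1.** Choose a power of two $k$ with $h=k/n\in(h_*/2,h_*]$, and put $\delta=c\,r_n(H_0)$. Then $\delta\asymp c\sqrt h$ and $h^{-\delta}\to1$. The constants below do not depend on $c\le1$.

**Step 1: feedback imitates the short lags.** Let $V_j(u)=\eta_j^2|u|^{2H_j}$, with spectral densities $S_j$, $j=0,1$, and let $D=V_0-V_1$. With $x=|u|/h$, condition (4.1) gives
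$$|u^jD^{(j)}(u)|\le C\delta\,h^{2H_0}(1+|\log x|)\,x^{2H_0}(x^{2\delta}+x^{-2\delta}),\qquad j\le4 .\tag{D.1}$$
Let $\chi$ be smooth, even and nonnegative, equal to one on $[-1/2,1/2]$ and zero outside $(-1,1)$. Put
$$D_{\rm short}(u)=D(u)\chi(u/h),\qquad D_{\rm long}=D-D_{\rm short},\qquad d=-\tfrac12D_{\rm short}.$$
We have $\delta h^{2H_0}\le Cc\,h^{H_1}(nh)^{-1/2}$. By (D.1), for small $c$ the function $d$ satisfies (4.2) with $H=H_1$ and $\epsilon=H_-/2$. Also $k\ge n^{1/2}\ge n^\epsilon$.

Since $D_{\rm short}$ vanishes on $[1,\infty)$,
$$\tilde\Gamma(s,t):=\Gamma_{H_1,\eta_1}(s,t)+d(|t-s|)=\tfrac12\big\{\tilde V(1+s)+\tilde V(1+t)-\tilde V(t-s)\big\},$$
where $\tilde V=V_1+D_{\rm short}=V_0-D_{\rm long}$.

By Theorem 4.4, it suffices to show that $\tilde\Gamma$ is the covariance of a continuous Gaussian process whose law is within $Cc$ of that of $(\eta_0B^{H_0}_{1+t})$. Indeed, without leverage the returns are obtained from the log-variance through a fixed Markov kernel.

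**Step 2: the long lags carry little information.** The Fourier transform of $D_{\rm short}$ is integrable, as the decomposition of $d$ into the $d_m$ shows. Since $D_{\rm short}(0)=0$,
$$D_{\rm short}(u)=\int|e^{i\lambda u}-1|^2S_{\rm short}(\lambda)\,d\lambda,\qquad S_{\rm short}(\lambda)=-\frac1{4\pi}\int e^{-i\lambda u}D_{\rm short}(u)\,du .$$
Hence $\tilde V-V_0=-D_{\rm long}$ has the signed spectral density $\Delta=S_1+S_{\rm short}-S_0$.

For $|\lambda|\le1/h$, use $|S_{\rm short}|\le C\delta h^{2H_0+1}$ and the explicit ratio $S_1/S_0$. For $|\lambda|>1/h$, note that $\lambda^4\Delta(\lambda)$ is a constant multiple of the Fourier transform of $D_{\rm long}^{(4)}$, whose $L^1$-norm is at most $C\delta h^{2H_0-3}$ by (D.1). We obtain
$$\Big|\frac{\Delta(\lambda)}{S_0(\lambda)}\Big|\le C\delta\begin{cases}\big(1+\big|\log|\lambda h|\big|\big)\,|\lambda h|^{-2\delta},&|\lambda|\le1/h,\\ |\lambda h|^{-1},&|\lambda|>1/h.\end{cases}\tag{D.2}$$

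Fix finitely many times in $[0,2]$. Choose a basis $(\alpha_j)$ of the real combinations of point masses at these times that is orthonormal for $\Gamma_{H_0,\eta_0}$. The functions
$$e_j(\lambda)=\int(e^{i\lambda(1+t)}-1)\,\alpha_j(dt)$$
are orthonormal in $L^2(S_0\,d\lambda)$. In this basis, $\tilde\Gamma$ has matrix $1+M$, where $M_{jj'}=\int e_j\bar e_{j'}\Delta\,d\lambda$.

Apply (C.1) to the real and imaginary parts of $\varphi(t)=\chi(t/4)(e^{i\lambda(1+t)}-1)$. This bounds $\sum_j|e_j(\lambda)|^2$ by $C\lambda^2$ for $|\lambda|\le1$, and by $C|\lambda|^{2H_0+1}$ otherwise. Bessel's inequality and (D.2) now give
$$\sum_{j,j'}M_{jj'}^2\le\int\Big(\frac\Delta{S_0}\Big)^2\sum_j|e_j|^2\,S_0\,d\lambda\le C\delta^2\big(h^{-1}+\log^2n\big)\le Cc^2 .$$
For small $c$, the eigenvalues of $M$ lie in $[-1/2,1/2]$. Thus $0\le\tilde\Gamma\le2\Gamma_{H_0,\eta_0}$ as quadratic forms, and $\tilde\Gamma$ is the covariance of a continuous Gaussian process.

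The Kullback–Leibler divergence of the two finite-dimensional laws is $\frac12\{\operatorname{tr}M-\log\det(1+M)\}\le Cc^2$. Pinsker's inequality bounds their distance by $Cc$, uniformly in the chosen times. By continuity of the paths, the bound holds for the laws of the processes. ∎

**Proof of Corollary 4.2.** The upper bounds follow from Proposition 3.2(a) and Theorem 3.3, with $\hat\eta^2=\hat C_1/\lambda(\hat H)$.

For unknown $H$, apply Theorem 4.1 with $H_1=H_0+c\,r_n(H_0)$ and $\eta_1=\eta_0h_*^{H_0-H_1}$. Then $r_n(H_1)/r_n(H_0)\to1$ and $|\eta_1-\eta_0|\asymp r_n(H_0)\log n$. For known $H$, take $H_1=H_0$ and $\eta_1=\eta_0e^{c\,r_n(H_0)}$. Le Cam's two-point argument gives the lower bounds in (a) and (b).

In (c), the interval contains both $H_0$ and $H_1=H_0+c\,r_n(H_0)$ with $P^n_{H_0,\eta_0}$-probability at least $1-2\alpha-\varepsilon$. ∎

**Proof of Proposition 5.1.** Define $H'\in(H/2,H)$ by $\alpha'=H(2H'+1)/(2H+1)$. Take $h=k/n\asymp n^{-1/(2H+1)}$ with $k$ a power of two, and put
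$$D_{\rm short}(u)=c\,h^{2H}|u/h|^{2H'}\chi(u/h),\qquad d=-\tfrac12D_{\rm short}.$$
Since $h^H\asymp(nh)^{-1/2}$, Theorem 4.4 applies with $\epsilon=\min(2H'-H,H/2)$ and small $c$, provided that $\tilde f$ exists.

The spectral density of $D_{\rm short}$ is $c\,h^{2H+1}s(\lambda h)$, where $s$ is that of $|u|^{2H'}\chi(u)$. The function $s$ is bounded. As in Step 2 above, $s(\lambda)=s_{H'}|\lambda|^{-2H'-1}+O(\lambda^{-4})$, so $s$ is positive for large $|\lambda|$. For small $c$, the sum of $S$ and the density of $D_{\rm short}$ is therefore nonnegative.

Hence $\tilde f$ exists, with increment variance $\eta^2|u|^{2H}+D_{\rm short}(u)$ at lag $u$. At $u=1/n$ this is at least $c\,h^{2H}(nh)^{-2H'}\asymp n^{-2\alpha'}$. ∎

**Proof of Theorem 5.2.** The proofs in Appendix A apply on any interval of fixed length. Since $r_n$ is increasing in its argument,
$$|\hat H^{(1)}-H|+|\hat H^{(2)}-H'|=O_P(r_n(H\vee H')),\qquad\frac{r_n(\hat H^{(1)}\vee\hat H^{(2)})}{r_n(H\vee H')}\xrightarrow{P}1 .$$
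Choose $M$ so that the first expression is at most $\frac M2r_n(H\vee H')$ with asymptotic probability at least $1-\varepsilon/2$. This proves the upper bound.

For the lower bound, take $\theta=\lfloor n/2\rfloor/n$ and an interior point $(H_0,\eta_0)$. On $[0,\theta)$, use the model defining $P^n_{H_0,\eta_0}$. On $[\theta,1]$, continue under $\mathcal H_0$ with an independent copy of that model. Under the alternative, continue with an independent copy of the model from Theorem 4.1, with $H_1=H_0-c\,r_n(H_0)$ and $\eta_1=\eta_0h_*^{H_0-H_1}$.

The alternative lies in $\mathcal H_1(c)$, and the two laws of the returns are within $\varepsilon$ of each other. Every test therefore has total error at least $1-\varepsilon$. ∎
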